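\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\wt}{\widetilde}
\newcommand{\ns}{\mathrm{X}}
\newcommand{\nss}{\mathrm{Y}}
\newcommand{\ab}{\mathrm{Z}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\q}{\mathrm{c}}
\newcommand{\tran}{\Theta}
\newcommand{\db}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{On nilspace systems and their suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
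Candela, Gonz\'alez-S\'anchez and Szegedy proved that a fibration from a compact nilspace onto a finite-rank nilspace can be refined, keeping the rank finite, so as to be consistent with finitely many prescribed translations. They deduced an inverse limit theorem for nilspace systems. We give a short proof of both results. Consistency is automatic for a connected group of translations, and every finitely generated nilspace system is a fiber of a larger system with connected acting group, namely its suspension. It then suffices to apply the ordinary inverse limit theorem to the suspension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Inverse limits of nilsystems describe the characteristic factors for multiple ergodic averages \cite{HK,Ziegler} and their counterparts in topological dynamics \cite{HKM}. The nilspaces of Antol\'in Camarena and Szegedy \cite{CamSzeg} have made it possible to extend these descriptions to other acting groups \cite{CS,GMV3}. In this approach one first obtains a \emph{nilspace system}, that is, a compact nilspace with a group acting on it by translations. The inverse limit theorem of \cite{CamSzeg} approximates the nilspace by factors of finite rank, but the action need not pass to these factors. This paper is about choosing the factors so that it does.

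We follow the terminology of \cite{Cand1,Cand2}. Let $\db{n}=\{0,1\}^n$, and for $v\in\db{n}$ let $|v|=v_1+\dots+v_n$. A \emph{nilspace} is a nonempty set $\ns$ with sets of \emph{cubes} $\cu^n(\ns)\subset\ns^{\db{n}}$ satisfying three axioms. Cubes are preserved by composition with morphisms of discrete cubes; every pair of points is a $1$-cube (ergodicity); and every $n$-corner can be completed to a cube. Here an \emph{$n$-corner} is a map $\db{n}\setminus\{1^n\}\to\ns$ that is a cube on each face $\{v_i=0\}$. The nilspace is \emph{$k$-step} if completions are unique for $n=k+1$. It is \emph{compact} if it has a compact metrizable topology in which each $\cu^n(\ns)$ is closed. All our nilspaces are compact and of finite step, and a \emph{morphism} is a continuous cube-preserving map.

A \emph{translation of height $i$} is a homeomorphism of $\ns$ which, applied to the values of any cube on any face of codimension $i$, gives a cube. These maps form a group $\tran_i(\ns)$. The elements of $\tran(\ns)=\tran_1(\ns)$ are called simply \emph{translations}; they are morphisms.

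\begin{defn}
A morphism $\psi:\ns\to\nss$ is a \emph{fibration} if it is surjective and, for every corner $\q'$ on $\ns$, every completion of $\psi\circ\q'$ is the image of a completion of $\q'$. Given $H\subset\tran(\ns)$, we say that $\psi$ is \emph{$H$-consistent} if for every $\alpha\in H$ the map $\psi\circ\alpha$ is constant on each fiber of $\psi$.
\end{defn}

\noindent A compact nilspace has \emph{finite rank} if its structure groups, recalled in Section \ref{sec:conn}, are Lie groups. The following is the main theorem of Candela, Gonz\'alez-S\'anchez and Szegedy in \cite{CGS}. We state it for arbitrary morphisms, so that it contains both Theorem 1.6 and Theorem 1.7 of that paper.

\begin{restatable}{theorem}{factorization}\label{thm:factor}
Let $\ns$ be a $k$-step compact nilspace, let $H\subset\tran(\ns)$ be finite, and let $m:\ns\to\nss'$ be a morphism into a compact finite-rank nilspace. Then $m=p\circ\psi$, where $\psi:\ns\to\nss$ is an $\langle H\rangle$-consistent fibration onto a $k$-step compact finite-rank nilspace and $p:\nss\to\nss'$ is a morphism. If $m$ is a fibration, then so is $p$.
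\end{restatable}

\noindent An inverse system of compact nilspaces is \emph{strict} if its connecting maps are fibrations. Its limit is the topological inverse limit, in which a map on $\db{n}$ is a cube when each of its coordinates is a cube. The second result is \cite[Theorem 1.8]{CGS}.

\begin{restatable}{theorem}{inverselimit}\label{thm:invlim}
Let $\ns$ be a $k$-step compact nilspace and let $H\subset\tran(\ns)$ be finite. Then $\ns$ is the limit of a strict inverse system of $k$-step compact finite-rank nilspaces $\ns_i$, $i\in\mb{N}$, whose limit maps $\psi_i:\ns\to\ns_i$ are $\langle H\rangle$-consistent fibrations.
\end{restatable}

\noindent In \cite{CGS} the consistent fibration is built by induction on $k$. Each stage takes a common refinement of several fibrations, forms a fiber product, determines its factors and structure groups, and checks consistency using the kernel of a structure morphism. A further recursion then produces the inverse system. A related result for minimal systems was obtained by Gutman, Manners and Varj\'u \cite{GMV3}; see Remark \ref{rem:final}.

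We replace these steps by one construction. A fibration onto a finite-rank nilspace is automatically consistent with any \emph{connected} group of translations (Section \ref{sec:conn}). We therefore embed $\ns$ in a compact nilspace $\wt\ns$ on which the elements of $H$ extend to elements of such a group (Section \ref{sec:susp}). Any expression of $\wt\ns$ as a strict inverse limit of finite-rank nilspaces then restricts, after finitely many terms are dropped, to the inverse system required in Theorem \ref{thm:invlim}. Theorem \ref{thm:factor} follows at once (Section \ref{sec:proofs}). As in \cite{CGS}, we take as known the ordinary inverse limit theorem, which involves no translations. We assume no result of \cite{CGS}.

The ingredients have precedents. Lemma \ref{lem:rigid} is \cite[Lemma 3.4]{CGS}, deduced there from \cite[Corollary 3.2]{CamSzeg}; we give an elementary proof. Proposition \ref{prop:fac} repeats an argument of \cite[\S 3]{CGS}, and the principle that translations near the identity descend to finite-rank factors is present in \cite{GMV3}. Suspension is a classical construction, and enlarging a nilsystem to make its group connected is a familiar device; see for instance \cite{Leibman}. Quotients of nilspaces by groups of translations are studied in \cite{CGSfree}, and Mal'cev completions are applied to finite-rank nilspaces in \cite{CGSvia}. What appears to be new is to obtain consistency by applying the inverse limit theorem to a suspension.

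\section{A motivating example}

\noindent For a single translation $\alpha$, the space $\wt\ns$ is the mapping torus of $\alpha$. This is the quotient of $\mb{R}\times\ns$ by the identifications $(t+1,x)\sim(t,\alpha(x))$, and $\alpha$ is the restriction to $\ns$ of the time-one map of the flow along $\mb{R}$. The following example, not needed later, shows how passing to $\wt\ns$ discards inconsistent fibrations.

\begin{example}
In \cite[Example 2.1]{CGS}, the nilspace $\ns$ is $(\mb{Z}/2\mb{Z})^2$ with a $2$-step cube structure, the translation is $\alpha(a,b)=(a+1,b+a)$, and $\psi(a,b)=b$ is a fibration that is not consistent with $\alpha$. Label the point $\alpha^n(0,0)$ by $n\in\mb{Z}/4\mb{Z}$. The fibers of $\psi$ become $\{0,1\}$ and $\{2,3\}$, and $\wt\ns$ becomes the circle $\mb{R}/4\mb{Z}$ with its rotation flow. By Proposition \ref{prop:conn} below, a fibration from $\wt\ns$ onto a finite-rank nilspace is consistent with all rotations, so its fibers are the cosets of a subgroup. As $\{0,1\}$ is not a subgroup of $\mb{Z}/4\mb{Z}$, no such fibration restricts to $\psi$.
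\end{example}

\section{Finite-rank-valued fibrations are consistent with connected groups}\label{sec:conn}

\noindent We use three standard facts about compact nilspaces.

\begin{itemize}
\item[(F1)] \emph{Structure groups} \cite[Proposition 2.1.9]{Cand2}. A $0$-step nilspace is a point. If $\nss$ is $l$-step with $l\geq1$, there is a canonical morphism $\pi$ onto an $(l-1)$-step compact nilspace $\nss_{l-1}$, whose fibers are the orbits of a free continuous action of a compact abelian group $\ab_l$. If $v\mapsto y+z(v)$ is an $(l+1)$-cube, with $y\in\nss$ and $z(v)\in\ab_l$, then $\sum_v(-1)^{|v|}z(v)=0$. The structure groups of $\nss$ are $\ab_l$ and those of $\nss_{l-1}$.

\item[(F2)] \emph{Fibrations.} Let $\rho:\ns\to Q$ be a fibration. Each fiber of $\rho$, with the cubes it contains, is a compact nilspace (complete corners over a constant cube). Every cube on $Q$ lifts to $\ns$ \cite[Lemma 3.3.9]{Cand1}, and $\rho$ is a topological quotient map. Hence a morphism $m$ on $\ns$ that is constant on the fibers of $\rho$ equals $m'\circ\rho$ for some morphism $m'$. If $m$ is a fibration then so is $m'$ \cite[Lemma 7.8]{GMV1}.

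\item[(F3)] \emph{The inverse limit theorem} (\cite[Theorem 4]{CamSzeg}, \cite[Theorem 2.7.3]{Cand2}). Every $k$-step compact nilspace is the limit of a strict inverse system of $k$-step compact finite-rank nilspaces $Q_i$, $i\in\mb{N}$, and the limit maps are fibrations.
\end{itemize}

\noindent The results of this section come from the following rigidity property.

\begin{lemma}\label{lem:rigid}
Let $\nss$ be a compact finite-rank nilspace, with a compatible metric $d$. There is $\delta=\delta(\nss)>0$ such that every morphism $f:F\to\nss$ satisfying $d(f(x),f(y))<\delta$ for all $x,y\in F$ is constant.
\end{lemma}

\begin{proof}
We induct on the step $l$ of $\nss$, the case $l=0$ being trivial. Embed the Lie group $\ab_l$ in a torus $\mb{R}^r/\mb{Z}^r$, and let $B=(-2^{-l-1},2^{-l-1})^r$. Choose $\delta$ so small that the hypothesis on $f$ forces $\pi\circ f$ to be constant, and that $d(y,y+z)<\delta$ forces $z\in\ab_l$ to have a representative in $B$. The first is possible by induction and uniform continuity of $\pi$, the second by compactness and freeness of the action.

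Let $x_0,x_1\in F$. We can write $f(x)=f(x_0)+(u(x)\bmod\mb{Z}^r)$ with $u:F\to B$. For every $\q\in\cu^{l+1}(F)$, the sum $\sum_v(-1)^{|v|}u(\q(v))$ lies in $\mb{Z}^r$ by (F1), and it lies in $(-1,1)^r$, so it is zero.

Now choose $x_2,x_3,\ldots\in F$ so that $v\mapsto x_{|v|}$ is an $n$-cube for every $n$. This holds for $n=1$ by ergodicity. If it holds for $n$, then the same formula defines an $(n+1)$-corner, and a completion supplies $x_{n+1}$. Passing to faces, we see that $v\mapsto x_{j+|v|}$ is an $(l+1)$-cube for every $j\geq0$. So the sequence $j\mapsto u(x_j)$ has vanishing differences of order $l+1$. It is thus a bounded polynomial, hence constant, and $f(x_1)=f(x_0)$.
\end{proof}

\begin{proposition}\label{prop:fac}
Let $\ns=\varprojlim Q_i$ be as in \textup{(F3)}, with limit maps $\rho_i$, and let $m$ be a morphism from $\ns$ to a compact finite-rank nilspace $\nss$. Then for all large $i$ we have $m=m_i\circ\rho_i$ for some morphism $m_i$, which is a fibration if $m$ is.
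\end{proposition}

\begin{proof}
The compact sets $\{(x,y):\rho_i(x)=\rho_i(y),\ d(m(x),m(y))\geq\delta(\nss)\}$ decrease and have empty intersection, so they are empty for large $i$. For such $i$, Lemma \ref{lem:rigid} shows that $m$ is constant on each fiber of $\rho_i$, and (F2) applies.
\end{proof}

\begin{corollary}\label{cor:sub}
A compact nilspace with an injective morphism into a compact finite-rank nilspace has finite rank.
\end{corollary}

\begin{proof}
The morphism factors through a fibration onto a finite-rank nilspace. This fibration is injective, hence an isomorphism by (F2).
\end{proof}

\begin{proposition}\label{prop:conn}
Let a connected topological group $G$ act continuously by translations on a compact nilspace $\ns$. Then every fibration $\rho$ from $\ns$ onto a compact finite-rank nilspace $Q$ is $G$-consistent.
\end{proposition}

\begin{proof}
By compactness there is a neighborhood $U$ of the identity such that $d(\rho(gx),\rho(x))<\delta(Q)/2$ for all $g\in U$ and $x\in\ns$. If $g\in U$ and $\rho(x)=\rho(y)$, then $d(\rho(gx),\rho(gy))<\delta(Q)$. By Lemma \ref{lem:rigid}, the morphism $\rho\circ g$ is constant on each fiber of $\rho$. So $\rho$ is $U$-consistent. Consistency passes to products, and every element of the connected group $G$ is a product of elements of $U$.
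\end{proof}

\section{Finitely generated nilspace systems embed in systems with connected acting group}\label{sec:susp}

\noindent To treat several translations together, we replace the pair $\mb{Z}\subset\mb{R}$ in the mapping torus by a free nilpotent group and its Mal'cev completion.

For a group $G$, let $G=G_0=G_1\geq G_2\geq\cdots$ be its lower central series. The \emph{Host--Kra cube group} $\cu^n(G_\bullet)\leq G^{\db{n}}$ is generated by the maps that equal some $h\in G_i$ on a face of codimension $i$ and equal $1$ elsewhere, for $0\leq i\leq n$. We need three more standard facts.

\begin{itemize}
\item[(F4)] If $\ns$ is $k$-step, then $[\tran_i(\ns),\tran_j(\ns)]\subset\tran_{i+j}(\ns)$ and $\tran_{k+1}(\ns)$ is trivial \cite[\S 3.2.4]{Cand1}.

\item[(F5)] A finitely generated free $k$-step nilpotent group $\Gamma$ is a discrete subgroup of a connected $k$-step nilpotent Lie group $G$, with each $G_i$ closed and each $\Gamma_i$ cocompact in $G_i$ (\cite{Malcev}, \cite[Chapter II]{Rag}). Moreover $\Gamma\cap G_i=\Gamma_i$, since the index of $\Gamma_i$ in $\Gamma\cap G_i$ is finite and $\Gamma/\Gamma_i$ is torsion-free \cite[Theorem 11.2.4]{Hall}.

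\item[(F6)] For these groups, $G/\Gamma$ with the cubes $g\Gamma$, $g\in\cu^n(G_\bullet)$, is a $k$-step compact nilspace whose structure groups are tori. The $\Gamma$-valued elements of $\cu^n(G_\bullet)$ are exactly those of $\cu^n(\Gamma_\bullet)$, and $\cu^n(G_\bullet)=K_n\,\cu^n(\Gamma_\bullet)$ for some compact set $K_n$. See \cite[Lemma 2.2.5 and \S 2.3]{Cand1} and \cite[Proposition 1.1.2 and its proof]{Cand2}.
\end{itemize}

\begin{proposition}\label{prop:susp}
Let $\ns$ be a $k$-step compact nilspace and let $H\subset\tran(\ns)$ be finite. Then $\ns$ can be identified with a fiber of a fibration $\beta:\wt\ns\to N$ of $k$-step compact nilspaces, such that $N$ has finite rank and the following holds. A connected Lie group $G$ acts continuously on $\wt\ns$ by translations, and every element of $\langle H\rangle$ is the restriction to $\ns$ of an element of $G$.
\end{proposition}

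\begin{proof}
Let $\Gamma$ be the free $k$-step nilpotent group on the set $H$, let $G$ be given by (F5), and let $N=G/\Gamma$. By (F4), the group $\Gamma$ acts on $\ns$ through $\langle H\rangle$, with $\Gamma_i$ acting by translations of height $i$. Hence the pointwise action of $\cu^n(\Gamma_\bullet)$ preserves $\cu^n(\ns)$.

Let $\wt\ns$ be the quotient of $G\times\ns$ by the identifications
\[
[g\gamma,x]=[g,\gamma x],\qquad \gamma\in\Gamma.
\]
Since $\Gamma$ is discrete and cocompact in $G$, this is the orbit space of a proper cocompact action, so it is compact and metrizable. Put $\beta[g,x]=g\Gamma$. For each $g\in G$, the map $x\mapsto[g,x]$ is a homeomorphism from $\ns$ onto $\beta^{-1}(g\Gamma)$.

Define the $n$-cubes on $\wt\ns$ to be the maps $[g,\q]:v\mapsto[g(v),\q(v)]$, where $g\in\cu^n(G_\bullet)$ and $\q\in\cu^n(\ns)$. The composition and ergodicity axioms are inherited from $G$ and $\ns$, and $\beta$ preserves cubes. By (F6) we can always take $g\in K_n$, so $\cu^n(\wt\ns)$ is compact. We claim that for every $g\in\cu^n(G_\bullet)$ and every map $\q:\db{n}\to\ns$,
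\begin{equation}\label{eq:key}
[g,\q]\in\cu^n(\wt\ns)\quad\Longleftrightarrow\quad\q\in\cu^n(\ns).
\end{equation}
Indeed, suppose that $[g,\q]=[g_1,\q_1]$ with $g_1$ and $\q_1$ cubes. Then $\gamma=g^{-1}g_1$ is $\Gamma$-valued, so it lies in $\cu^n(\Gamma_\bullet)$ by (F6), and $\q=\gamma\q_1$ is a cube. The converse holds by definition.

Now take an $n$-corner on $\wt\ns$. Its image under $\beta$ is a corner on $N$; let $g\Gamma$ be any completion of this image, with $g\in\cu^n(G_\bullet)$. Our corner equals $[g,\q']$ for a unique map $\q':\db{n}\setminus\{1^n\}\to\ns$, and \eqref{eq:key} applied to the faces $\{v_i=0\}$ shows that $\q'$ is a corner. By \eqref{eq:key} again, the completions of our corner that lie over $g\Gamma$ are exactly the maps $[g,\q]$ with $\q$ completing $\q'$. Since $N$ and $\ns$ are $k$-step nilspaces, it follows that $\wt\ns$ is a $k$-step nilspace and that $\beta$ is a fibration.

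By \eqref{eq:key} with $g=1$, the map $x\mapsto[1,x]$ is a nilspace isomorphism from $\ns$ onto the fiber over the coset $\Gamma$. Finally, $G$ acts continuously on $\wt\ns$ by $h[g,x]=[hg,x]$. This is an action by translations, by the definition of $\cu^n(G_\bullet)$, and $\gamma[1,x]=[1,\gamma x]$ for all $\gamma\in\Gamma$.
\end{proof}

\section{The inverse limit and factorization theorems}\label{sec:proofs}

\noindent We can now prove the two theorems, in the order opposite to that of \cite{CGS}.

\inverselimit*

\begin{proof}
Take $\beta:\wt\ns\to N$ and $G$ from Proposition \ref{prop:susp}, with $\ns=\beta^{-1}(o)$. By (F3), write $\wt\ns=\varprojlim Q_i$, with limit maps $\rho_i$ and connecting maps $\rho_{i,j}:Q_j\to Q_i$. By Proposition \ref{prop:fac}, after dropping finitely many terms we have $\beta=\beta_i\circ\rho_i$ for fibrations $\beta_i:Q_i\to N$. Then also $\beta_j=\beta_i\circ\rho_{i,j}$, as $\rho_j$ is surjective.

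Let $\ns_i=\beta_i^{-1}(o)$. This is a $k$-step compact nilspace by (F2), and it has finite rank by Corollary \ref{cor:sub}. We have
\[
\rho_i^{-1}(\ns_i)=\ns,\qquad \rho_{i,j}^{-1}(\ns_i)=\ns_j.
\]
Thus any lift of a cube on $\ns_i$ through $\rho_i$ or $\rho_{i,j}$ takes its values in $\ns$ or $\ns_j$ respectively, so these maps restrict to fibrations $\psi_i:\ns\to\ns_i$ and $\ns_j\to\ns_i$. The same identities show that $\varprojlim\ns_i$ is the subset $\ns$ of $\varprojlim Q_i$, with the induced topology and cubes. By Proposition \ref{prop:conn} each $\rho_i$ is $G$-consistent, so each $\psi_i$ is $\langle H\rangle$-consistent.
\end{proof}

\factorization*

\begin{proof}
Apply Proposition \ref{prop:fac} to $m$ and the inverse system from Theorem \ref{thm:invlim}. For large $i$, take $\nss=\ns_i$, $\psi=\psi_i$ and $p=m_i$.
\end{proof}

\begin{remark}\label{rem:final}
In \cite[Theorem 5.1]{CGS} it is deduced from Theorem \ref{thm:invlim} that an ergodic nilspace system with finitely generated group is an inverse limit of nilsystems. That short deduction applies unchanged. The results of \cite{GMV3} concern minimal systems, but allow acting groups with a dense subgroup generated by a compact set. Our argument needs no minimality, but it uses the finiteness of $H$ in (F5), and we make no claim about that larger class of groups.
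\end{remark}

\begin{thebibliography}{99}

\bibitem{CamSzeg} O. Antol\'in Camarena, B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, preprint, arXiv:1009.3825.

\bibitem{Cand1} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Analysis 2017, Paper No. 15.

\bibitem{Cand2} P. Candela, \emph{Notes on compact nilspaces}, Discrete Analysis 2017, Paper No. 16.

\bibitem{CGS} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{On nilspace systems and their morphisms}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 3015--3029; arXiv:1807.11510.

\bibitem{CGSfree} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{Free nilspaces, double-coset nilspaces, and Gowers norms}, arXiv:2305.11233.

\bibitem{CGSvia} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{An inverse theorem for all finite abelian groups via nilmanifolds}, arXiv:2512.17468.

\bibitem{CS} P. Candela, B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. \textbf{287} (2023), no. 1425.

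\bibitem{GMV1} Y. Gutman, F. Manners, P. P. Varj\'u, \emph{The structure theory of nilspaces I}, J. Anal. Math. \textbf{140} (2020), 299--369.

\bibitem{GMV3} Y. Gutman, F. Manners, P. P. Varj\'u, \emph{The structure theory of nilspaces III: Inverse limit representations and topological dynamics}, Adv. Math. \textbf{365} (2020), 107059.

\bibitem{Hall} M. Hall, Jr., \emph{The theory of groups}, Macmillan, New York, 1959.

\bibitem{HK} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{HKM} B. Host, B. Kra, A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. \textbf{224} (2010), 103--129.

\bibitem{Leibman} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

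\bibitem{Malcev} A. I. Mal'cev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Ziegler} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

\end{thebibliography}

\end{document}
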